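\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}

\title{A one-page proof of the Erd\H{o}s--Frankl--F\"uredi\\
cover-free conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among any $n+1$ nonempty subsets of an $n$-element set, one is contained in
the union of at most $\sqrt n$ others. This is the strong form of a
conjecture of Erd\H{o}s, Frankl and F\"uredi, recently proved by Hu and
Zhang. It contains the theorem of Huang and Liu that an $r$-cover-free family
with more members than points has at least $r^2+r+2$ points. Both known
proofs rely on Stehl\'ik's structure theorem for critical hypergraphs. We
give a self-contained one-page proof, in which the whole structural argument
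is replaced by one random greedy step and the inequality $t+1/t\ge2$.
\end{abstract}

\section{Introduction}

A family of nonempty subsets of $[n]=\{1,\dots,n\}$ is
\emph{$r$-cover-free} if no member is contained in the union of at most $r$
other members. The notion goes back to Kautz and Singleton~\cite{KS}. The
singletons form such a family with $n$ members. Let $T(r)$ be the least $n$
for which some $r$-cover-free family on $[n]$ has more than $n$ members.

Erd\H{o}s, Frankl and F\"uredi~\cite{EFF} observed that the lines of an
affine plane give $T(r)\le q^2$ for every prime power $q>r$, so that
$T(r)\le(1+o(1))r^2$. They conjectured that $T(r)=(1+o(1))r^2$ and, more
strongly, that $T(r)\ge(r+1)^2$.

\paragraph{Previous results.}
Bassalygo (see~\cite{DR}) proved $T(r)\ge\binom{r+2}2$. Shangguan and
Ge~\cite{SG} proved $T(r)\ge\frac{15+\sqrt{33}}{24}r^2$, and
Zhao~\cite{Zhao} obtained $T(r)\ge0.9283r^2-O(r)$. In October 2026, Huang and
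Liu~\cite{HL} settled the asymptotic conjecture by proving
$T(r)\ge r^2+r+2$ for every $r\ge1$. Soon afterwards, Hu and Zhang~\cite{HZ}
proved $T(r)\ge(r+1)^2$ by a much shorter argument, which is the simplest
previous proof we know of. We give a simpler proof of both results.

\begin{theorem}\label{thm}
In every family $\cF$ of more than $n$ nonempty subsets of $[n]$, some member
is contained in the union of at most $\sqrt n$ other members. Consequently,
for every $r\ge1$,
\[
   T(r)\ \ge\ (r+1)^2\ \ge\ r^2+r+2 .
\]
\end{theorem}

\paragraph{What is new.}
Both earlier proofs quote Stehl\'ik's theorem~\cite{Stehlik} on connected
critical hypergraphs. Huang and Liu use it as the starting point of a
detailed count of private and ``pseudo-private'' pairs.

Hu and Zhang prove a weighted covering inequality, and apply it with weights
taken from a linear dependence among the incidence vectors. The application
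is short, and the difficulty lies in the inequality. To prove it, they take a
minimal counterexample, pass to its downward closure, show that this is
critical, and distinguish two cases. The disconnected case is handled by
renormalising on each component and applying Cauchy--Schwarz. The connected
case rests on a quoted consequence of Stehl\'ik's theorem. That consequence
is itself substantial: it contains Gallai's theorem~\cite{Gallai} that a
$k$-colour-critical graph with connected complement has at least $2k-1$
vertices.

Our contribution is a direct proof of the covering inequality, stated in
additive form as Lemma~\ref{lem}. It needs no critical hypergraphs,
connectivity, matchings or case analysis, and it quotes no theorem. The
statement of the lemma is equivalent to~\cite[Lemma~2.2]{HZ}, and the
deduction of Theorem~\ref{thm} from it follows~\cite[Section~3]{HZ}. Our use
of a point of minimum degree to control a sum of reciprocal degrees is in the
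spirit of the greedy proof of the Caro--Wei bound~\cite{Caro,Wei}.

Section~\ref{sec:proof} contains the entire proof. Section~\ref{sec:remarks},
which is not needed for it, notes that the proof is algorithmic and that the
Huang--Liu bound also follows from the lemma without linear algebra.

\section{The proof}\label{sec:proof}

All sets and families are finite. A family \emph{covers} a set $A$ if its
union contains $A$. If the members of a family $\cB$ have weights $w(B)$, we
write $w(\cB)$ for their total weight.

\begin{lemma}\label{lem}
Let $\cB$ be a family with positive weights that covers a set $A$, and let
$d(x)$ be the total weight of the members of $\cB$ that contain $x$. Then $A$
can be covered by $k$ members of $\cB$, where
\[
   2k\ \le\ w(\cB)+\sum_{x\in A}\frac1{d(x)} .
\]
\end{lemma}

\begin{proof}
We use induction on $|A|$. If $A=\emptyset$, take $k=0$. Otherwise choose
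$z\in A$ with $d(z)$ smallest. We shall use one member containing $z$ and
discard all the other members containing $z$.

Let $\cB'$ consist of the members of $\cB$ that do not contain $z$, and let
$d'(x)$ be the total weight of the members of $\cB'$ that contain $x$. Pick a
random member $B\in\cB$ containing $z$, each with probability $w(B)/d(z)$.
The members containing both $x$ and $z$ have total weight $d(x)-d'(x)$. Hence,
for every $x\in A$,
\[
   \Pr(x\notin B)\ =\ 1-\frac{d(x)-d'(x)}{d(z)}
   \ \le\ 1-\frac{d(x)-d'(x)}{d(x)}\ =\ \frac{d'(x)}{d(x)} .
\]
In particular, a point $x\in A$ with $d'(x)=0$ lies in every possible $B$, so
$\cB'$ always covers $A\setminus B$. Since $d'(z)=0$, we also get
\[
   \mathbb E\sum_{x\in A\setminus B}\frac1{d'(x)}
   \ =\sum_{x\in A:\ d'(x)>0}\frac{\Pr(x\notin B)}{d'(x)}
   \ \le\sum_{x\in A\setminus\{z\}}\frac1{d(x)} .
\]
Fix a $B$ for which the sum on the left is at most its expectation. By
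induction, $A\setminus B$ can be covered by $k'$ members of $\cB'$, where
\[
   2k'\ \le\ w(\cB')+\sum_{x\in A\setminus\{z\}}\frac1{d(x)}
   \ =\ w(\cB)+\sum_{x\in A}\frac1{d(x)}-\Bigl(d(z)+\frac1{d(z)}\Bigr).
\]
Together with $B$, these members cover $A$. Since $d(z)+1/d(z)\ge2$, the
number $k=k'+1$ satisfies the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Since $|\cF|>n$, the incidence vectors of the members of $\cF$ are linearly
dependent over $\mathbb R$. They are nonzero and nonnegative, so a nontrivial
relation has coefficients of both signs. This gives disjoint nonempty
subfamilies $\cA,\cB\subseteq\cF$ with positive weights such that, for every
$x\in[n]$,
\[
   \sum_{A\in\cA:\ x\in A}w(A)\ =\sum_{B\in\cB:\ x\in B}w(B)\ =:\ d(x).
\]
By symmetry and scaling, we may assume that $w(\cB)\le w(\cA)=\sqrt n$. Now
\[
   \sum_{A\in\cA}w(A)\sum_{x\in A}\frac1{d(x)}
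   \ =\sum_{x:\ d(x)>0}\frac{d(x)}{d(x)}\ \le\ n,
\]
so some $A\in\cA$ satisfies $\sum_{x\in A}1/d(x)\le n/w(\cA)=\sqrt n$. The
family $\cB$ covers $A$, because $d(x)\ge w(A)>0$ for all $x\in A$. By
Lemma~\ref{lem}, $A$ is covered by $k\le\frac12(\sqrt n+\sqrt n)=\sqrt n$
members of $\cB$. None of them is $A$, since $\cA$ and $\cB$ are disjoint.

If $\cF$ is $r$-cover-free, then $k\ge r+1$. Hence
$n\ge(r+1)^2\ge r^2+r+2$.
\end{proof}

\section{Remarks}\label{sec:remarks}

\paragraph{Sharpness.}
An affine plane of order $q$ has $n=q^2$ points and $q^2+q$ lines, and no
line is covered by fewer than $q$ others. So the bound $\sqrt n$ in
Theorem~\ref{thm} is attained whenever $\sqrt n$ is a prime power.

\paragraph{The multiplicative form of the lemma.}
Let $\kappa$ be the least number of members of $\cB$ that cover
$A\neq\emptyset$. Multiplying all weights in Lemma~\ref{lem} by the best
constant gives $\kappa^2\le w(\cB)\sum_{x\in A}1/d(x)$. For $w(\cB)=1$ this is
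the inequality as stated in~\cite{HZ}. Conversely, it implies
Lemma~\ref{lem} by the AM--GM inequality.

\paragraph{An algorithm.}
The proof finds the cover in Theorem~\ref{thm} in deterministic polynomial
time. Find a rational dependence by Gaussian elimination, call the heavier
side $\cA$, and choose $A\in\cA$ minimising $\sum_{x\in A}1/d(x)$. Then follow
the proof of Lemma~\ref{lem}, at each step taking the member $B\ni z$ that
minimises $\sum_{x\in A\setminus B}1/d'(x)$. These choices do not change when
the weights are scaled, so rational arithmetic suffices.

\paragraph{The Huang--Liu bound without linear algebra.}
The bound $T(r)\ge r^2+r+2$ also follows from Lemma~\ref{lem} by counting
alone. For $r=1$ it says that an antichain on $n\le3$ points has at most $n$
members, which is immediate. So let $r\ge2$, and let $\cF$ be an
$r$-cover-free family of exactly $n+1$ subsets of $[n]$.

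Let $\deg(x)$ be the number of members containing $x$. Since
$\sum_{A\in\cF}\sum_{x\in A}1/\deg(x)\le n$, some $A\in\cF$ satisfies
$\sum_{x\in A}1/\deg(x)\le n/(n+1)<1$. No point of $A$ has degree $1$, so
$\cB=\cF\setminus\{A\}$ covers $A$. Take a smallest cover of $A$ by members
of $\cB$, say of size $\kappa\ge r+1\ge3$. Give weight $2/\kappa$ to its
members, and weight $1/\kappa$ to the remaining members of $\cB$. Then
$w(\cB)=(n+\kappa)/\kappa$, and $d(x)\ge\deg(x)/\kappa$ for all $x\in A$.
Lemma~\ref{lem} gives
\[
   2\kappa\le\frac{n+\kappa}{\kappa}+\frac{\kappa n}{n+1},
   \qquad\text{that is,}\qquad
   n\ge\kappa^2-\kappa+\frac{\kappa^2}{n+1}.
\]
If $n\le\kappa^2-\kappa+1$, then $n+1<\kappa^2$, so the last fraction exceeds
$1$, a contradiction. Hence $n\ge\kappa^2-\kappa+2\ge r^2+r+2$.

\begin{thebibliography}{99}

\bibitem{Caro}
Y.~Caro, \emph{New results on the independence number}, Technical Report,
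Tel Aviv University, 1979.

\bibitem{DR}
A.~G.~D'yachkov and V.~V.~Rykov, Bounds on the length of disjunctive codes,
\emph{Problemy Peredachi Informatsii} 18(3) (1982), 7--13.

\bibitem{EFF}
P.~Erd\H{o}s, P.~Frankl and Z.~F\"uredi, Families of finite sets in which no
set is covered by the union of $r$ others, \emph{Israel J. Math.} 51 (1985),
79--89.

\bibitem{Gallai}
T.~Gallai, Kritische Graphen II, \emph{Publ. Math. Inst. Hungar. Acad. Sci.}
8 (1963), 373--395.

\bibitem{HZ}
Y.~Hu and L.~Zhang, A proof of the strong Erd\H{o}s--Frankl--F\"uredi
cover-free conjecture, arXiv:2610.24442, 2026.

\bibitem{HL}
X.~Huang and H.~Liu, The asymptotic Erd\H{o}s--Frankl--F\"uredi cover-free
conjecture, arXiv:2610.22021, 2026.

\bibitem{KS}
W.~H.~Kautz and R.~C.~Singleton, Nonrandom binary superimposed codes,
\emph{IEEE Trans. Inform. Theory} 10 (1964), 363--377.

\bibitem{SG}
C.~Shangguan and G.~Ge, New bounds on the number of tests for disjunct
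matrices, \emph{IEEE Trans. Inform. Theory} 62 (2016), 7518--7521.

\bibitem{Stehlik}
M.~Stehl\'ik, Minimal connected $\tau$-critical hypergraphs,
\emph{Graphs Combin.} 22 (2006), 421--426.

\bibitem{Wei}
V.~K.~Wei, \emph{A lower bound on the stability number of a simple graph},
Bell Laboratories Technical Memorandum 81-11217-9, 1981.

\bibitem{Zhao}
X.~Zhao, New lower bounds for rows of $d$-disjunct matrices via recursive
potentials, Cryptology ePrint Archive, Paper 2026/1771, 2026.

\end{thebibliography}

\end{document}
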